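# Multi-frequency optical tomography on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within one, the number of experiments needed to recover a generic vertex potential on a finite connected graph with generic conductances. It is the least congestion with which the interior vertices can be routed to the receivers. With that many frequencies, a single source makes the linearized problem injective. One further measurement gives global uniqueness, outside one explicit class of configurations. For arbitrary conductances, we also show that data at n+1 frequencies determine both a generic potential and the graph, where n is the number of interior vertices. This holds even if the boundary is a single vertex.

## 1. Introduction

The basic question about an inverse problem on a network is whether the measurements determine the unknown. For circular planar resistor networks there is a combinatorial answer [5, 6], but little is known for graphs without special structure. Here we study the question for optical tomography on graphs, introduced by Chung, Gilbert, Hoskins and Schotland [4].

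Let $\Gamma$ be a finite connected simple graph whose vertices are divided into an interior $V$, with $|V|=n\ge1$, and a nonempty boundary $\delta V$. Every edge has an endpoint in $V$ and carries a conductance $\gamma_{xy}>0$. With $(Lu)(x)=\sum_{y\sim x}\gamma_{xy}[u(x)-u(y)]$, the diffusion equation is

$$
\begin{aligned}
(Lu)(x)+\alpha[1+\eta(x)]u(x)&=0, && x\in V,\\
t\,u(x)+(Lu)(x)&=g(x), && x\in\delta V.
\end{aligned}\tag{1}
$$

Here $t>0$ is fixed, $\eta\ge0$ is the unknown *potential*, and $\alpha>0$ is the *frequency*. The Robin-to-Dirichlet map $\Lambda_\eta(\alpha)$ sends $g$ to $u|_{\delta V}$. Given a nonempty set of receivers $R\subset\delta V$, an *experiment* consists of choosing $\alpha$ and $g$ and recording $u|_R$. A unit source at $s$ produces the numbers $\Lambda_\eta(\alpha;r,s)$, $r\in R$.

In [4], where $\gamma\equiv1$, the potential is reconstructed by the inverse Born series, which converges for small data if the linearized problem is invertible. It is observed there that one frequency is insufficient on some graphs and that several frequencies can help. This leaves open which graphs can be imaged, how many frequencies are needed, and whether the solution is globally unique.

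Known uniqueness theorems restrict the graph. Blåsten, Isozaki, Lassas and Lu [2] recover a graph from boundary spectral data under their two-points condition. Li, Gao, Geng and Yang [13] recover vertex weights, which correspond to $1+\eta$, under a foliation condition and a spanning condition that forces $|\delta V|(|\delta V|+1)/2\ge n$. Boyer, Garzella and Guevara Vasquez [3] allow general graphs, but assume that the linearization is injective somewhere. They conclude that indistinguishable *pairs* of potentials form a null set, which still permits every potential to have a twin. For directed dynamical networks, generic local uniqueness is known not to imply generic global uniqueness [10].

In this paper we answer the three questions for all graphs and generic coefficients. For $U\subset V$, let $\kappa(U)$ be the largest number of vertex-disjoint paths from $U$ to $R$, and put

$$
m=\max_{\emptyset\ne U\subset V}\left\lceil\frac{|U|}{\kappa(U)}\right\rceil. \tag{2}
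$$

Theorem 4 shows that fewer than $m$ experiments of any kind leave a continuum of solutions, whereas one source at $m$ frequencies leaves finitely many. One more number then singles out the true potential among all potentials, unless every path from the source to the receivers visits the whole interior. Theorem 9 treats arbitrary conductances, including $\gamma\equiv1$, and recovers the graph as well. Unlike the theorems of [2, 13], ours concern almost every potential. The competing potential is unrestricted, and nothing is assumed to be small.

Section 2 proves the results on recovering the potential. Section 3 gives examples showing that they are sharp, and Section 4 treats an unknown graph.

## 2. Recovering the potential

### 2.1. Forward problem

For a vector $\rho$ on $V$, let $D_\rho$ be the corresponding diagonal matrix, extended by zero on $\delta V$ when necessary. The matrix of (1) is $H=H_0+\alpha D_{1+\eta}$, where $H_0$ is positive definite. Let $G=H^{-1}$ be the Green's function and $G^{R;U}$ its submatrix with rows $R$ and columns $U$. In any experiment,

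$$
\frac{\partial u(r)}{\partial\eta(v)}=-\alpha\,G(r,v)\,u(v). \tag{3}
$$

A *linkage* between disjoint sets of equal size is a family of vertex-disjoint paths matching one set to the other. We first recall a classical expansion.

**Lemma 1.** *Let $H=D-W$ be invertible, with $D$ diagonal and $W$ symmetric and supported on the edges of $\Gamma$. For $U\subset V$ and $R'\subset\delta V$ of equal size,*

$$
\det (H^{-1})^{R';U}=\sum_{P}\pm\Big(\prod_{e\in P}W_e\Big)\frac{\det H_{\setminus P}}{\det H}.
$$

*The sum is over linkages $P$ between $U$ and $R'$, and $H_{\setminus P}$ is obtained by deleting the vertices of $P$. In particular, $\operatorname{rank}G^{R;U}\le\kappa(U)$ for every $U\subset V$.*

*Proof.* By Jacobi's identity, the left side is $\pm1/\det H$ times the minor of $H$ with rows $U$ and columns $R'$ deleted. Each term of this minor decomposes uniquely into a linkage and a permutation of the remaining vertices. Summing over the permutations gives the formula. ∎

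Next we normalize the problem. Let $d_x=H_0(x,x)$, and set

$$
W_{xy}=\frac{\gamma_{xy}}{\sqrt{d_xd_y}},\qquad \rho_v=\frac{1+\eta(v)}{d_v}.
$$

Scaling rows and columns by $d_x^{-1/2}$ multiplies the entries of $\Lambda_\eta$ by known constants and replaces $H$ by

$$
H=I-W+\alpha D_\rho. \tag{4}
$$

**Lemma 2.** *A property that holds for all $(W,\rho)$ outside a proper algebraic subset holds for almost every $(\gamma,\eta)$.*

*Proof.* Let $W$ be small and positive on every edge. Minimize

$$
\tfrac12w^T(I-W)w-t\sum_{b\in\delta V}\log w_b
$$

over vectors positive on $\delta V$. At the minimizer, $(I-W)w$ vanishes on $V$ and equals $t/w_b$ at $b\in\delta V$. Since $(I-W)^{-1}$ has positive entries, $w>0$. The matrix $D_w(I-W)D_w$ has row sums $0$ on $V$ and $t$ on $\delta V$. It is therefore $H_0$ for the conductances $\gamma_{xy}=W_{xy}w_xw_y$.

Thus the image of the real analytic map $\gamma\mapsto W$ has nonempty interior, so its Jacobian is nonzero almost everywhere. It follows that null sets have null preimages under $(\gamma,\eta)\mapsto(W,\rho)$. ∎

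We may therefore test algebraic statements at complex values of $(W,\rho)$. We also need the following facts, essentially due to Friedland [8].

**Lemma 3.** *Let $A$ be an $n\times n$ matrix with nonzero principal minors, and write*

$$
\det(I+\alpha AD_\rho)=1+\sum_{k=1}^n\sigma_k(\rho)\alpha^k.
$$

*The degree of this polynomial is the number of nonzero coordinates of $\rho$. The map $\sigma:\mathbb C^n\to\mathbb C^n$ is finite, with at most $n!$ points in each fiber. Its Jacobian does not vanish identically on any coordinate hyperplane.*

*Proof.* We have $\sigma_k=\sum_{|U|=k}\det A^{U;U}\prod_{v\in U}\rho_v$, which gives the first claim. The $\sigma_k$ are thus homogeneous of degrees $1,\dots,n$ and have no common zero except $0$. Hence $\sigma$ is finite, and Bézout's theorem bounds its fibers.

On $\rho_v=0$, the Jacobian is $\pm\det A\prod_{w\ne v}\rho_w$ times the Jacobian of the corresponding map with $v$ deleted. That map is finite, so its Jacobian is not identically zero. ∎

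### 2.2. Number of experiments

We call $(\Gamma,s,R)$ a *chain* if every path from $s$ to $R$ contains all of $V$. This never happens when $s\in R$, because of the path consisting of $s$ alone. Our main result is the following.

**Theorem 4.** *Let $m$ be given by (2). Fix a source $s\in\delta V$ and distinct frequencies $\alpha_1,\dots,\alpha_m$.*

1. *For any conductances and any fixed collection of fewer than $m$ experiments, almost every potential shares its data with a continuum of others.*
2. *For almost every $(\gamma,\eta)$, the data $\Lambda_\eta(\alpha_j;r,s)$, $j\le m$, $r\in R$, have injective derivative in $\eta$. Only finitely many potentials produce the same data.*
3. *If $(\Gamma,s,R)$ is not a chain, there is a receiver $r$ with the following property. For almost every $(\gamma,\eta)$ and all but finitely many $\alpha$, the data in part 2 and the single number $\Lambda_\eta(\alpha;r,s)$ determine $\eta$ among all potentials.*

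The proof rests on two propositions. The first describes exactly which sets of vertices are resolved by $k$ experiments in the linearized problem.

**Proposition 5.** *Let $U\subset V$ and $k\ge1$, and consider the condition*

$$
|U'|\le k\,\kappa(U')\quad\text{for all }U'\subset U. \tag{5}
$$

*If (5) fails, the derivatives of the data of any $k$ experiments with respect to $\eta(v)$, $v\in U$, are linearly dependent. If (5) holds, then for any single source and any $k$ distinct frequencies, these derivatives are independent for almost every $(\gamma,\eta)$.*

For $k=1$ this is the disjoint-path criterion familiar from structured linear systems [11, 17]. For $k>1$, the difficulty is that all the frequencies share the same coefficients.

*Proof.* By (3) and Lemma 1, each experiment contributes rank at most $\kappa(U')$ to the columns indexed by $U'$. This proves the first assertion.

Assume (5). The function $\kappa$ is the rank function of a matroid [15]. Edmonds' theorem [7] says that (5) is exactly the condition for $U$ to split into $k$ independent sets. So $U=U_1\sqcup\dots\sqcup U_k$, where each $U_j$ has a linkage to some $R_j\subset R$.

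Let $G_j$ be the inverse of (4) at $\alpha_j$. By (3) and Lemma 2, it suffices to show that

$$
\Delta=\det\big[G_j(r,v)G_j(v,s)\big]_{(j,r),\,v},\qquad j\le k,\quad r\in R_j,\quad v\in U,
$$

is a nonzero rational function of $(W,\rho)$. Laplace expansion gives

$$
\Delta=\sum_c\pm\prod_{j=1}^k\det G_j^{R_j;\,c^{-1}(j)}\prod_{v\in U}G_{c(v)}(v,s), \tag{6}
$$

where $c$ runs over colorings $U\to\{1,\dots,k\}$ with $|c^{-1}(j)|=|R_j|$. A coloring contributes only if every $c^{-1}(j)$ has a linkage to $R_j$, and at least one coloring has this property.

*Weak coupling.* Give the edges positive lengths $\ell_e$ that are linearly independent over $\mathbb Q$. Shortest paths and shortest linkages are then unique. Put $W_e=\varepsilon^{\ell_e}$ and $\tau_{v,j}=(1+\alpha_j\rho_v)^{-1}$. By Lemma 1, as $\varepsilon\to0$ each contributing term of (6) is a power of $\varepsilon$ times $\pm\mu_c+o(1)$, where

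$$
\mu_c=\prod_{v\in V}\prod_{j=1}^k\tau_{v,j}^{\,a_{v,j}(c)}
$$

and

$$
\begin{aligned}
a_{v,j}(c)={}&\mathbf 1\{v\text{ lies on the shortest linkage from }c^{-1}(j)\text{ to }R_j\}\\
&+\#\{w\in c^{-1}(j):v\text{ lies on the shortest path from }s\text{ to }w\}.
\end{aligned}
$$

Let $\mathcal C$ be the set of contributing colorings with the lowest power of $\varepsilon$. We must show that $\sum_{c\in\mathcal C}\pm\mu_c$ is not identically zero.

*Resonance.* Fix $c\in\mathcal C$, and list $U$ as $v_1,v_2,\dots$ in order of decreasing $\ell$-distance from $s$. Set $\rho=0$ off $U$, and tune each $v_i$ to the frequency of its color:

$$
1+\alpha_{c(v_i)}\rho_{v_i}=\delta^{K_i},\qquad K_i=(n+2)^{n-i}.
$$

As $\delta\to0$, all the other $\tau_{v,j}$ have finite nonzero limits, since the frequencies are distinct. Thus $\mu_{c'}$ has exact order $\delta^{-E(c')}$, where

$$
E(c')=\sum_iK_i\,b_i(c'),\qquad b_i(c')=a_{v_i,c(v_i)}(c')\in\{0,\dots,n+1\}.
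$$

Let $c'\ne c$, and let $v_i$ be the first vertex at which they differ. If $v_h$ lies on the shortest path from $s$ to $v_l$, then $l\le h$. For $h<i$, the counting terms in $b_h(c)$ and $b_h(c')$ therefore agree. Both indicator terms equal one, because $v_h$ is an endpoint of the linkage. Hence $b_h(c')=b_h(c)$ for $h<i$.

In $b_i$, the earlier vertices again contribute equally. The indicator and the term $w=v_i$ together contribute two for $c$ and at most one for $c'$. So $b_i(c')<b_i(c)$, and the choice of the $K_i$ gives $E(c')<E(c)$. The term $\mu_c$ dominates all the others, and therefore $\Delta\not\equiv0$. ∎

### 2.3. Global uniqueness

The second proposition shows that one source–receiver pair suffices when all frequencies are available.

**Proposition 6.** *Let $s,r\in\delta V$, possibly equal, and suppose that some path from $s$ to $r$ misses an interior vertex. For almost every $(\gamma,\eta)$, no other potential produces the same function $\alpha\mapsto\Lambda_\eta(\alpha;r,s)$.*

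The poles of this function leave at most $n!$ candidates, which we separate by perturbation theory. A similar strategy is used for isospectral periodic potentials on lattices [12].

*Proof.* In the normalization (4), write $G(r,s)=\nu(\alpha)/\chi(\alpha)$ with $\chi=\det H$. The set of $(W,\rho)$ for which some $\rho'\ne\rho$ gives the same function is constructible. It suffices to show that this set misses a nonempty open set of complex parameters, for it then lies in a proper algebraic subset.

*The candidates.* Let $x\in\mathbb C^n$ have distinct nonzero coordinates. For small $W$, the implicit function theorem gives a holomorphic solution $\rho=\rho(W,x)$ of

$$
\chi(\alpha)=\det(I-W)\prod_{v\in V}(1+\alpha x_v),\qquad \rho(0,x)=x. \tag{7}
$$

Apply Lemma 3 to the interior block of $(I-W)^{-1}$. It shows that the $n!$ points $\rho(W,\pi x)$, with $\pi$ a permutation of $V$, are all the solutions of (7). If $W$ vanishes on every edge at $v$, then $\rho_v=x_v$, and no other coordinate of $\rho$ depends on $x_v$.

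At the simple root $\alpha=-1/x_v$, let $\psi_v$ span the kernel of $H$, with $\psi_v(v)=1$. The adjugate of $H$ there is a nonzero multiple of $\psi_v\psi_v^T$. Suppose that $W$ equals $\varepsilon$ on the edges of a tree containing $v$ and $u$, and vanishes elsewhere. Solving for $\psi_v$ by a Neumann series gives

$$
\psi_v(u)=\varepsilon^{d(v,u)}\big(k_{vu}+O(\varepsilon)\big),\qquad
k_{vu}=\prod_{y\in(v,u]\cap V}\Big(1-\frac{x_y}{x_v}\Big)^{-1}. \tag{8}
$$

Here $d$ is distance in the tree, and $(v,u]$ is the tree path with $v$ removed.

Taking a spanning tree in (8) shows that $\nu$ and $\chi$ are generically coprime. A competitor has a denominator of degree at most $n$ with the same value at $\alpha=0$. It must therefore have the same $\chi$ and the same $\nu$. Regard $\nu$ as a function of $(\alpha,W,x)$. It remains to prove that the identity

$$
\nu(\alpha,W,\pi x)\equiv\nu(\alpha,W,x) \tag{9}
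$$

forces $\pi$ to be the identity.

Let $P$ be a path from $s$ to $r$ such that $V_0=V\setminus P$ is nonempty. Extend $P$ to a spanning tree, and from now on let $W$ be supported on this tree. Then

$$
\nu=\Big(\prod_{e\in P}W_e\Big)\nu_0,\qquad \nu_0=\det H_{\setminus P}.
$$

So (9) holds for $\nu_0$, and by continuity it persists when some tree weights vanish. At $W=0$ we have $\nu_0=\prod_{v\in V_0}(1+\alpha x_v)$. Hence $\pi$ preserves $V_0$.

*Vertices off the path are fixed.* Otherwise, choose a moved vertex $w\in V_0$ nearest to $P$ in the tree. Let $Q$ be the tree path from $w$ to its nearest vertex $p\in P$. Put $W=\varepsilon$ on $Q$ and $W=0$ elsewhere.

By (9), the set of $v$ for which $\nu_0(-1/x_v)$ vanishes identically is invariant under $\pi$. It contains $\pi(w)$, which is a moved vertex of $V_0$ and so lies off $Q$. It does not contain $w$. Indeed, $\nu_0$ divides the $(p,p)$ cofactor of $H$, and at $-1/x_w$ this cofactor is a nonzero multiple of $\psi_w(p)^2\ne0$. This is a contradiction.

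*Vertices on the path are fixed.* Choose $v_0\in V_0$ nearest to $P$. If $\pi$ is not the identity, let $w\in P$ be a moved vertex nearest to $v_0$. Put $W=\varepsilon$ on the tree path $Q$ from $v_0$ to $w$, and $W=0$ elsewhere. Since $Q\cap V_0=\{v_0\}$,

$$
\nu_0=(a+b\,\alpha\rho_{v_0})\prod_{v\in V_0\setminus\{v_0\}}(1+\alpha x_v),
$$

where $a$ and $b\ne0$ depend only on $\varepsilon$. Thus $\rho_{v_0}$ is a $\pi$-invariant function of $x$. It does not depend on $x_{\pi(w)}$, because $\pi(w)\notin Q$. We obtain a contradiction by showing that it does depend on $x_w$.

For $v,u\in Q\cap V$, first-order perturbation theory and (8) give

$$
\frac{\partial x_v}{\partial\rho_u}=\frac{\psi_v(u)^2}{\psi_v^T(I-W)\psi_v}
=\varepsilon^{2d(v,u)}\big(k_{vu}^2+O(\varepsilon)\big).
$$

Inverting this matrix by a Neumann series, we find

$$
\frac{\partial\rho_{v_0}}{\partial x_w}
=\varepsilon^{2d(v_0,w)}\Big(\sum(-1)^j\,k_{v_0v_1}^2\cdots k_{v_{j-1}v_j}^2+O(\varepsilon)\Big).
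$$

The sum is over sequences $v_0,v_1,\dots,v_j=w$ of interior vertices that advance strictly along $Q$. Only the term with $j=1$ has a pole along $x_w=x_{v_0}$. The sum is therefore not identically zero, as required. ∎

*Proof of Theorem 4.* With fewer than $m$ experiments, Proposition 5 shows that the derivative of the data has rank less than $n$ everywhere. The rank is locally constant off a null set, so the constant rank theorem gives part 1.

Injectivity in part 2 is Proposition 5 with $U=V$ and $k=m$. The rational map $(\gamma,\eta)\mapsto(\gamma,\text{data})$ then has generically injective derivative, so its generic fibers are finite.

For part 3, choose $r\in R$ as in Proposition 6. Each of the finitely many competitors $\eta'\ne\eta$ gives a rational function $\Lambda_{\eta'}(\cdot\,;r,s)$ different from $\Lambda_\eta(\cdot\,;r,s)$. Two different rational functions agree at only finitely many points. ∎

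**Corollary 7.** *For almost every $(\gamma,\eta)$, the inverse Born series about the background $\eta$, formed from $n$ suitably chosen measurements in Theorem 4(2), recovers all potentials sufficiently close to $\eta$. If $\Phi$ denotes the data in Theorem 4(3), then for each compact set $K$ of potentials there is $C=C(\gamma,\eta,\Phi,K)$ such that*

$$
\|\eta-\eta'\|\le C\,\|\Phi(\eta)-\Phi(\eta')\|\qquad\text{for all }\eta'\in K.
$$

*Proof.* Choose $n$ measurements with invertible Jacobian. The inverse Born series [4, 14] is the Taylor series of their analytic local inverse. The estimate follows near $\eta$ from injectivity of the derivative, and elsewhere from uniqueness and compactness. ∎

**Remark 8.** The number $m$ is the least integer for which every interior vertex can be joined to $R$ by a path, with no vertex lying on more than $m$ of these paths. The partition in the proof of Proposition 5 supplies such paths, and Menger's theorem gives the converse. Hence $m$ can be computed by maximum flow.

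## 3. Examples

With one receiver, $m=n$ on every graph. For the lattice $\{1,\dots,N\}^d$ with a receiver attached to each end of each axis-parallel line, $N/(2d)\le m\le\lceil N/2\rceil$. The lower bound comes from $U=V$, and the upper bound from routing along parallel lines.

The remaining examples show that the qualifications in Theorem 4 are needed.

*The extra measurement.* Let $V=\{1,2\}$, with each vertex joined only to the single boundary vertex. Then $m=2$. Put $x_i=(1+\eta(i))/\gamma_i$ and $p_i=(1+\alpha_1x_i)^{-1}$. The data at two frequencies are equivalent to

$$
\sum_i\gamma_ip_i\quad\text{and}\quad\sum_i\gamma_if(p_i),\qquad
f(p)=\frac{\alpha_1p}{\alpha_2+(\alpha_1-\alpha_2)p}.
$$

The function $f$ is strictly convex or strictly concave on $(0,1)$. On a level line of the first sum, the second therefore has a strict extremum at $p_1=p_2$. So every potential in some open set has a twin.

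*Chains.* In a chain, Lemma 1 shows that the numerator $\nu$ is independent of $\alpha$ and $\rho$ for each receiver. All $n!$ solutions of (7) then give the same data at every frequency. They are positive when $x$ is positive and $W$ is small and positive. After multiplication by a large constant, they correspond to nonnegative potentials. Thus for $n\ge2$, uniqueness fails on an open set of $(\gamma,\eta)$ in every chain.

*Special conductances.* Join every interior vertex to every boundary vertex with conductance one, and take $R=\delta V$. Then $m=\lceil n/|R|\rceil$. However, $G(r,v)$ does not depend on $r$, so by (3) at least $n$ experiments are needed.

## 4. Recovering the graph

We now allow arbitrary conductances and treat the graph as unknown. Fix a countable field $\mathbb F\subset\mathbb R$ containing $t$, and consider graphs with conductances in $\mathbb F$. This includes all unweighted graphs.

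**Theorem 9.** *Suppose that the values of $\eta$ and the frequencies $\alpha_1,\dots,\alpha_{n+1}$ are algebraically independent over $\mathbb F$, as almost all choices are. Let $\Gamma'$ be a connected graph with the same boundary as $\Gamma$ and at most $n$ interior vertices, and let $\eta'$ be any potential on it. If the two Robin-to-Dirichlet maps agree at $\alpha_1,\dots,\alpha_{n+1}$, then there is an isomorphism $\Gamma\to\Gamma'$ that fixes the boundary and preserves conductances and potentials.*

When $|\delta V|=1$, the data are just $n+1$ numbers. The theorem is analogous to generic unlabeled rigidity of frameworks [9]. Some condition on $\eta$ is necessary. If the boundary is one vertex joined to all of $V$ by unit edges and $\eta$ is constant, the data do not depend on the interior edges.

For a real positive definite $n\times n$ matrix $A$ and $\rho\in\mathbb C^n$, define

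$$
Y_{A,\rho}(\alpha)=\alpha\mathbf 1^TD_\rho(I+\alpha AD_\rho)^{-1}\mathbf 1
=\alpha\sum_v\rho_v-\alpha^2\rho^TA\rho+\cdots. \tag{10}
$$

Write $Y=N/\chi$, where now $\chi=\det(I+\alpha AD_\rho)$. The coefficients of $\alpha^k$ in $N$ and $\chi$ are homogeneous of degree $k$ in $\rho$. Setting $\rho_v=0$ amounts to deleting row and column $v$ of $A$. If no coordinate of $\rho$ vanishes, then $Y(\infty)=\mathbf 1^TA^{-1}\mathbf 1>0$, and both $N$ and $\chi$ have degree $n$. We need two facts about this function.

**Lemma 10.** *The resultant of $N$ and $\chi$ is a nonzero polynomial in $\rho$.*

*Proof.* For $n=1$, $N=\alpha\rho$ and $\chi=1+\alpha A\rho$. For $n>1$, choose $v$ with $(A^{-1}\mathbf 1)_v\ne0$, and let a subscript $-$ denote deletion of $v$. The Schur complement formula gives

$$
Y_-(\infty)=Y(\infty)-\frac{(A^{-1}\mathbf 1)_v^2}{(A^{-1})_{vv}}\ne Y(\infty).
$$

By induction, fix nonzero values of the other coordinates for which $N_-$ and $\chi_-$ are coprime. As $\rho_v\to0$, all but one of the roots of $N$ converge to those of $N_-$, and likewise for $\chi$. The two remaining roots tend to infinity. Comparing the two highest coefficients shows that their ratio tends to $Y_-(\infty)/Y(\infty)\ne1$. ∎

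**Proposition 11.** *Let $A,A'$ be positive definite $n\times n$ matrices over $\mathbb F$. Let $\rho\in\mathbb C^n$ have algebraically independent coordinates over $\mathbb F$, and let $\rho'\in\mathbb C^n$. If $Y_{A,\rho}=Y_{A',\rho'}$, then $(A',\rho')$ is obtained from $(A,\rho)$ by permuting the indices.*

*Proof.* We use induction on $n$. The case $n=1$ follows from (10), so let $n\ge2$.

By Lemma 10, $\chi=\chi'$ and $N=N'$. These homogeneous equations define a variety in $\mathbb C^n\times\mathbb C^n$. Let $Z$ be an irreducible component containing the given pair, and from now on let $(\rho,\rho')$ range over $Z$. The variety $Z$ is a cone defined over the algebraic closure of $\mathbb F$. By Lemma 3, both of its projections are finite. The image of the first contains a generic point, so $\dim Z=n$ and both projections are onto.

*Symmetric functions.* Let $e_k$ be the elementary symmetric polynomials. We claim that on $Z$,

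$$
e_k(\rho')=e_k(\rho)\quad(k<n),\qquad e_n(\rho')=c\,e_n(\rho),\qquad c=\frac{\det A}{\det A'}. \tag{11}
$$

The last identity comes from the leading coefficient of $\chi=\chi'$. For $k<n$, consider

$$
f_k=\frac{e_k(\rho')-e_k(\rho)}{e_n(\rho)}.
$$

Take a point of $Z$ at which one coordinate $\rho_v$ vanishes and the others are algebraically independent. By Lemma 3, exactly one coordinate of $\rho'$ vanishes. By induction, $\rho'$ is a permutation of $\rho$, so the numerator of $f_k$ vanishes there.

Lemma 3 also shows that the map $\sigma'$ associated with $A'$ has invertible Jacobian at this $\rho'$. Near our point, $Z$ is therefore the graph of a holomorphic function of $\rho$. The numerator of $f_k$ vanishes on a dense subset of the local hyperplane $\rho_v=0$, and so is divisible by $\rho_v$. Thus $f_k$ is bounded near the point.

Now consider the characteristic polynomial of $f_k$ for the field extension $\mathbb C(Z)/\mathbb C(\rho)$. Its coefficients are, up to sign, the elementary symmetric functions of the values of $f_k$ on a fiber. Since the projection is finite, they are locally bounded off the coordinate hyperplanes. By the preceding argument, they are also bounded near a generic point of each hyperplane. They therefore have no poles and are polynomials. They are homogeneous of negative degree, so they vanish. Hence $f_k=0$, which proves (11).

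*The constant $c$ equals one.* Suppose not. Fix $u\ne v$ and choose a point of $Z$ with $\rho_u=\rho_v=\varepsilon$, the other coordinates of $\rho$ being fixed, distinct and nonzero. By (11), the numbers $-\rho'_w$ are the roots of

$$
\prod_w(z+\rho_w)+(c-1)\prod_w\rho_w.
$$

For small $\varepsilon\ne0$ these roots are distinct. Indeed, $n-2$ of them lie near the fixed numbers $-\rho_w$, and the other two are $\varepsilon(-1\pm\sqrt{1-c}+o(1))$.

The variety (11) is thus smooth of dimension $n$ at this point, and $Z$ is its only component through the point. Interchanging $\rho_u$ and $\rho_v$ preserves (11) and fixes the point, so it preserves $Z$.

By (10), $\rho^TA\rho=\rho'^TA'\rho'$ on $Z$. The left side is therefore symmetric in $\rho$, which means that $A=aI+b\mathbf 1\mathbf 1^T$. Exchanging the two factors gives $A'=a'I+b'\mathbf 1\mathbf 1^T$ in the same way. Comparing the linear coefficients of $\chi$ and $\chi'$, and the values of $Y$ at infinity, we obtain

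$$
a+b=a'+b',\qquad a+nb=a'+nb'.
$$

Thus $A=A'$, contradicting $c\ne1$.

*Conclusion.* Since $c=1$, (11) says that $\rho'$ is a permutation of $\rho$. By irreducibility, one permutation works on all of $Z$. After relabeling, $\rho'=\rho$, and $\rho^TA\rho=\rho^TA'\rho$ for all $\rho$. Hence $A=A'$. ∎

*Proof of Theorem 9.* Let $A$ be the inverse of the interior block of $L$, let $B=(\gamma_{vb})_{v\in V,\,b\in\delta V}$, and put $\rho=1+\eta$. Since $A^{-1}\mathbf 1=B\mathbf 1$, the solution equal to one on the boundary has interior values $u=(I+\alpha AD_\rho)^{-1}\mathbf 1$. Its boundary flux is

$$
\big(\Lambda_\eta(\alpha)^{-1}-tI\big)\mathbf 1=B^T(\mathbf 1-u). \tag{12}
$$

The entries of this vector sum to $Y_{A,\rho}(\alpha)$. Hence $Y_{A,\rho}$ and $Y_{A',\rho'}$ agree at every $\alpha_j$.

We now use a dimension count of the kind found in [1, 16]. If the two functions were different, each $\alpha_j$ would be algebraic over $\mathbb F(\rho,\rho')$. That field has transcendence degree at most $2n$, whereas $\rho$ and the $\alpha_j$ comprise $2n+1$ independent numbers. So the functions coincide.

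By Lemma 10 they have $n$ poles, and therefore $\Gamma'$ has exactly $n$ interior vertices. Proposition 11 gives $A'=A$ and $\rho'=\rho$ after relabeling. This identifies the interior edges, their conductances and the potential.

Finally, (12) gives $(B-B')^T(\mathbf 1-u)=0$ at $\alpha_1$. The coordinates of $\alpha_1\rho$ are algebraically independent, so this is an identity in those variables. Its linear term gives $(B-B')^TA=0$. Hence $B=B'$, which identifies the edges to the boundary. ∎

The same argument turns a linearized test, as used in [3], into global uniqueness at the cost of one frequency.

**Corollary 12.** *Suppose that $\eta\mapsto(\Lambda_\eta(\alpha_1),\dots,\Lambda_\eta(\alpha_k))$ has injective derivative at some potential. Then for almost every $(\eta,\alpha_{k+1})$, the data at $\alpha_1,\dots,\alpha_{k+1}$ determine the graph and the potential in the sense of Theorem 9.*

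*Proof.* Adjoin $\alpha_1,\dots,\alpha_k$ to $\mathbb F$, and take $(\rho,\alpha_{k+1})$ algebraically independent over $\mathbb F$. The data at the first $k$ frequencies have transcendence degree $n$ and lie in $\mathbb F(\rho')$. So $\rho'$ is algebraic over these data, and hence over $\mathbb F(\rho)$. Then $\alpha_{k+1}$ is transcendental over $\mathbb F(\rho,\rho')$, and agreement at that frequency forces $Y_{A,\rho}=Y_{A',\rho'}$. The rest of the proof is unchanged. ∎
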